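\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NC}{\operatorname{NC}}
\newcommand{\Camb}{\operatorname{Camb}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\leqr}{\leq_{\mathcal R}}
\newcommand{\mK}{\mathsf K}
\newcommand{\mT}{\mathsf T}
\newcommand{\mS}{\mathsf S}
\newcommand{\mL}{\mathsf L}
\newcommand{\mJ}{\mathsf J}
\newcommand{\mA}{\mathsf A}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\title{Intervals in the $m$-Cambrian lattices of linear type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

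\begin{document}
\maketitle

\begin{abstract}
Stump, Thomas and Williams conjectured that the $m$-Cambrian lattice of linear type~$A$ has as many intervals as the $m$-Tamari lattice. Chenevi\`ere, Fang and Henriet later characterized $m$-Cambrian intervals by a comparison criterion, and left their enumeration open.

We prove the conjecture for all $m$ and all ranks, by a recursive bijection. It preserves the length of the longest chain, together with two integer partitions read from the two ends of an interval. We also express the generating function of all these statistics in terms of Macdonald polynomials.
\end{abstract}

\section{Introduction}

The intervals of the Tamari lattice were counted by Chapoton~\cite{Cha}. In their work on trivariate diagonal harmonics, Bergeron and Pr\'eville-Ratelle~\cite{BPR} introduced the $m$-Tamari lattices, and Bousquet-M\'elou, Fusy and Pr\'eville-Ratelle~\cite{BFP} proved that the one of size $n$ has
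\begin{equation}\label{eq:count}
\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}
\end{equation}
intervals. Labelled intervals were counted in~\cite{BCP}, and a new tree model was recently given in~\cite{BLM}. Coxeter combinatorics offers a second Fuss--Catalan analogue of the Tamari lattice: the linear type~$A$ case of the $m$-Cambrian lattices of Stump, Thomas and Williams~\cite{STW}, which extend Reading's Cambrian lattices~\cite{Rea06}. The two analogues are not isomorphic in general, yet they were conjectured in~\cite[Section~6.10]{STW} to have equally many intervals. Chenevi\`ere, Fang and Henriet~\cite{CFH} found a local criterion for comparability in $m$-Cambrian lattices, and restated the problem as their Conjecture~5.2.

In this work, we pass from their criterion to the enumeration, and prove the conjecture in a refined form (Theorem~\ref{thm:main}). Our bijection preserves the length of the longest chain, and matches two cycle types on the Cambrian side with the rises and contacts on the Tamari side. In particular, both~\eqref{eq:count} and the character formula of~\cite{BCP} hold for $m$-Cambrian intervals.

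For the proof, we write the decomposition of $m$-Tamari intervals from~\cite{BFP,BCP} as a matrix equation involving the $m$-th power of a matrix $\mL$. We then show that an $m$-Cambrian interval is a tree of $(m-1)$-Cambrian intervals and ordinary Tamari intervals. The self-duality of the Tamari lattice lets us move $\mL$ past the latter, so that the Cambrian intervals satisfy the same equation. Comparing two decompositions to get a recursive bijection on Tamari intervals is an idea of Chapoton, Ch\^atel and Pons~\cite{CCP}.

We also solve this equation with all its parameters (Theorem~\ref{thm:formula}). For $m$-Tamari intervals counted by longest chain, a functional equation is given in~\cite[Section~4]{BFP}, and a rational series recording all top elements in a fixed rank is given in~\cite{Stable}. Our formula, a quotient of two sums over integer partitions, appears to be new on the Tamari side as well.

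Section~\ref{sec:prelim} recalls the two lattices. We state the bijection and its consequences in Section~\ref{sec:main}, and construct it in Section~\ref{sec:proof}. Section~\ref{sec:formula} is devoted to the generating function.

\section{Preliminaries}\label{sec:prelim}

\subsection{Noncrossing partitions and forests}

Let $X$ be a totally ordered set of size $n$, which we freely identify with $[n]$. We write $\NC(X)$ for its set of noncrossing partitions, $P\leqr Q$ when $P$ refines $Q$, and $P|_Y$ for the restriction of $P$ to $Y\subseteq X$.

Let $v_P(x)$ be the largest element of the block of $x$ in $P$. The map $P\mapsto v_P$ is a bijection onto the \emph{bracket vectors}, which are the maps $v\colon X\to X$ such that $v(x)\geq x$, and $v(y)\leq v(x)$ whenever $x\leq y\leq v(x)$. The \emph{Tamari order} is given by $P\leq Q$ if $v_P\leq v_Q$ pointwise~\cite{HT}. A bracket vector $v$ encodes a plane forest on $X$, labelled in preorder, in which the set of descendants of $x$ is $(x,v(x)]$. In the forest of $P$, the last child of $x$ is the successor of $x$ in its block.

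We regard the roots of a forest as siblings, and call the classes of siblings the \emph{families} of $P$. Two vertices are consecutive siblings exactly when they form a pair
\begin{equation}\label{eq:siblings}
\{\min B,\ \max B+1\},\qquad B\text{ a block of }P\text{ with }n\notin B .
\end{equation}
The \emph{main block} is the block containing $n$. The \emph{main family} is the set of roots, that is, the family containing~$1$.

We also encode $P$ by a binary tree $\beta(P)$ on $X$. Its root is the last root of the forest, the left child of $x$ is its previous sibling, and the right child of $x$ is its last child in the forest. This classical bijection labels the tree in inorder, and carries $\leq$ to the rotation order. Blocks become maximal right branches, families become maximal left branches, and the main ones are those containing the root. Reflecting $\beta(P)$ thus defines an involution $P\mapsto\overline P$ which reverses $\leq$. Up to the relabelling $x\mapsto n+1-x$, it exchanges blocks with families, and the main block with the main family.

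\subsection{The $m$-Cambrian lattice and the $m$-Tamari lattice}

Throughout, $m\geq1$. Let $\Camb^{(m)}_n$ be the $m$-Cambrian lattice of $\mathfrak S_n$ for the linear Coxeter element $c=s_1\cdots s_{n-1}$. Taking cycles identifies the interval $[e,c]$ of the absolute order with $(\NC([n]),\leqr)$, and the families of $w$ are the cycles of $cw^{-1}$. The Cambrian order becomes the order $\leq$ above. Indeed, the $c$-sortable elements are the postorder readings of the forests. The reading of the forest of $P$ has inversions $\{(x,y):x<y\leq v_P(x)\}$, and its cover reflections join each vertex to its last child, so its noncrossing partition in the sense of~\cite{Rea07,STW} is $P$.

\begin{theorem}[{\cite[Theorem~4.14]{CFH}}]\label{thm:CFH}
The elements of $\Camb^{(m)}_n$ are the multichains $P=(P_1\leqr\cdots\leqr P_m)$ in $\NC([n])$, and $P\leq Q$ if and only if
\[
P_i\leq Q_i\quad(1\leq i\leq m)\qquad\text{and}\qquad P_i\leqr Q_{i+1}\quad(1\leq i<m).
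\]
\end{theorem}

We call such a pair $[P,Q]$, on any ordered set $X$, an \emph{$m$-interval} of size $|X|$.

The $m$-Tamari lattice $\Tam^{(m)}_n$ is the restriction of the Tamari order to Dyck paths with $mn$ up steps whose ascents all have length divisible by $m$, see~\cite[Section~2]{BFP}. Equivalently, it consists of the bracket vectors on $[mn]$ whose values are all multiples of $m$. The \emph{ascents} of such a vector are obtained by cutting $[mn]$ after each leaf of its forest. We call $1,m+1,\dots,m(n-1)+1$ the \emph{heads}. They stand for the north steps of the corresponding $m$-ballot path.

\section{A bijection with $m$-Tamari intervals}\label{sec:main}

The \emph{distance} $d(I)$ of an interval $I$, or of any finite bounded poset, is the length of its longest chain. It is additive over products. We attach two set partitions to each interval of size $n\geq1$.
\begin{enumerate}
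\item For $[P,Q]$ in $\Camb^{(m)}_n$, the \emph{upper parts} are the blocks of $Q_1$ and the \emph{lower parts} are the families of $P_m$. The \emph{main} parts are the main block and the main family.
\item For $[u,v]$ in $\Tam^{(m)}_n$, the \emph{upper parts} group the heads by ascents of $v$, and the \emph{lower parts} group the heads by families of $u$. The \emph{main} parts are those containing~$1$.
\end{enumerate}
In both cases, let $\lambda^+(I)$ and $\lambda^-(I)$ be the partitions of $n$ formed by the sizes of the upper and lower parts. Let $k(I)$ and $j(I)$ be the sizes of the main upper and main lower part. On the Tamari side, $k(I)$ is the initial rise of the upper path and $j(I)$ is the number of non-initial contacts of the lower path.

\begin{theorem}\label{thm:main}
For all $m,n\geq1$, there is an explicit recursive bijection from the intervals of $\Camb^{(m)}_n$ to the intervals of $\Tam^{(m)}_n$ that preserves $d$, $\lambda^+$, $\lambda^-$, $k$ and $j$.
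\end{theorem}

\begin{example}
Let $m=2$, $n=3$, $P=(1|2|3,\ 12|3)$ and $Q=(13|2,\ 123)$. The upper parts of $[P,Q]$ are $\{1,3\}$ and $\{2\}$, and so are its lower parts. We have $j=k=2$ and $d=4$. Its image is $[(4,2,4,4,6,6),(6,6,6,4,6,6)]$, the only interval of $\Tam^{(2)}_3$ with these statistics. In both lattices, the sum of $q^{d}$ over the intervals with $j=k=2$ is $1+2q+3q^2+2q^3+q^4$.
\end{example}

A \emph{labelling} of an interval distributes the labels $1,\dots,n$ among its upper parts, each part receiving as many labels as it has elements. The group $\mathfrak S_n$ acts on labelled intervals by permuting the labels.

\begin{corollary}
The number of intervals of $\Camb^{(m)}_n$ is given by~\eqref{eq:count}. A permutation of cycle type $(\nu_1,\dots,\nu_\ell)$ fixes exactly
\[
(mn+1)^{\ell-2}\prod_{i=1}^{\ell}\binom{(m+1)\nu_i}{\nu_i}
\]
of its labelled intervals. In particular, there are $(m+1)^n(mn+1)^{n-2}$ labelled intervals.
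\end{corollary}

\begin{proof}
These quantities depend only on the distribution of $\lambda^+$. For $\Tam^{(m)}_n$, the formulas are the main results of~\cite{BFP} and~\cite{BCP}.
\end{proof}

\begin{remark}
The equality does not extend to longer multichains. For each element, record the numbers of elements weakly below and weakly above it. We get
\begin{align*}
\Camb^{(2)}_3&:\ (1,12),(2,9),(2,7),(3,7),(3,4),(3,3),(4,3),(5,5),(7,3),(7,2),(9,2),(12,1),\\
\Tam^{(2)}_3&:\ (1,12),(2,9),(2,6),(3,7),(3,5),(3,3),(5,4),(5,4),(6,3),(7,2),(9,2),(12,1).
\end{align*}
Both lattices have $58$ intervals, but they have respectively $188$ and $189$ triples $a\leq b\leq c$.
\end{remark}

\section{Proofs}\label{sec:proof}

Let $h=(1,h_1,h_2,\dots)$ and $g=(1,g_1,g_2,\dots)$ be column vectors of variables, indexed from~$0$. The \emph{weight} of an interval is
\[
\wt(I)=q^{d(I)}\prod_{B}h_{|B|}\prod_{R}g_{|R|},
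\]
where $B$ runs over the non-main upper parts and $R$ over the non-main lower parts. We allow one empty interval, of size $0$, with $j=k=0$ and weight $1$. Let $\mK_m(h,g)$ be the matrix whose entry $(j,k)$, for $j,k\geq0$, is the weighted set of $m$-intervals of any size with $j(I)=j$ and $k(I)=k$. Let $\mT_m(h,g)$ be the same matrix for $m$-Tamari intervals.

In this section we compute with weighted sets. Sums are disjoint unions, products are Cartesian products, a monomial is a singleton, and an equality stands for an explicit weight-preserving bijection. Substituting a set for $h_i$ or $g_i$ means attaching an element of that set to each part that carries this weight. Bijections are compatible with substitution, as we can match parts of equal size in the order of their minima.

Let $\mS$ be the matrix with entries $\mS_{i+1,i}=1$ and zeros elsewhere, and let $\mJ=\operatorname{diag}(1,q,q^2,\dots)$. For a vector $f$, put $f(\mS)=\sum_if_i\mS^i$. We define
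\begin{equation}\label{eq:L}
\mL(f,g)=f(\mS)\,\mJ\,g(\mS^{\top}),\qquad\text{that is,}\qquad
\mL(f,g)_{i,j}=\sum_{r=0}^{\min(i,j)}f_{i-r}\,q^r\,g_{j-r}.
\end{equation}
Note that $\mS^\top\mS$ is the identity and that $\mL(f,g)^\top=\mL(g,f)$.

\subsection{The decomposition of $m$-Tamari intervals}

The decomposition below is that of~\cite{BFP,BCP}. We include a proof because we need to follow all our statistics at once.

\begin{lemma}\label{lem:first}
Let $[u,v]$ be a Tamari interval on $X\neq\varnothing$, and let $x=\min X$. Let $I'$ and $I''$ be its restrictions to $(x,v(x)]$ and $(v(x),\max X]$. Let $p$ be the number of roots of the lower forest of $I'$, and $l$ the number of children of $x$ in $u$. Then $[u,v]\mapsto(I',I'',l)$ is a bijection onto the triples with $0\leq l\leq p$, and
\[
d([u,v])=d(I')+d(I'')+p-l .
\]
\end{lemma}

\begin{proof}
The two segments are stable under every bracket vector $w\leq v$. Such a $w$ is given by its two restrictions and by $w(x)\in[x,v(x)]$, subject only to $(x,w(x)]$ being stable under $w$. For $w=u$, this says that the children of $x$ are the first $l$ roots of the lower forest of $I'$, which gives the bijection.

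Call these roots $r_1<\dots<r_p$, and put $y_0=x$ and $y_i=u(r_i)$. If $w\in[u,v]$, then $(x,w(x)]$ is stable under $u$, so $w(x)\in\{y_l,\dots,y_p\}$. This gives the upper bound on the distance. It is attained by first raising $w(x)$ through these values, and then following longest chains of $I'$ and $I''$.
\end{proof}

\begin{proposition}\label{prop:tamari}
The matrix $\mT=\mT_m(h,g)$ satisfies $\mT\mS=\mS\,\mL(\mT h,g)^m\,\mT$.
\end{proposition}

\begin{proof}
For $0\leq r\leq m$, let $\mathcal A_r$ be the set of Tamari intervals $[u,v]$ on $\{1-r,\dots,mn\}$, for any $n\geq0$, such that all values of $u$ and $v$ are multiples of $m$. Every $w\geq u$ has this property too, since the leaves of $w$ are leaves of $u$. Hence distances may be computed in the full Tamari lattice. The heads are still $1,m+1,\dots,m(n-1)+1$. We define parts and weights as before, except that the main parts are now the possibly empty sets of heads in the first ascent of $v$ and among the roots of $u$. Let $\mA_r$ be the resulting matrix, so that $\mA_0=\mT$.

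For $r<m$, apply Lemma~\ref{lem:first} to an element of $\mathcal A_{r+1}$, with $x=-r$. We get arbitrary intervals $I'\in\mathcal A_r$ and, after a shift, $I''\in\mathcal A_0$. Every root other than the first vertex follows a leaf, and is therefore a head. If $r=0$, all roots of the lower forest of $I'$ are heads, and $l$ is unrestricted. If $r\geq1$, the first root is not a head, and the condition $m\mid u(x)$ says exactly that $l\geq1$. In both cases, $x$ takes as children the first $i$ of the $j(I')$ heads that are roots, where $0\leq i\leq j(I')$ is arbitrary.

This choice contributes $g_i\,q^{j(I')-i}$, and the main lower part has size $j(I')-i+j(I'')$. The main upper part is that of $I'$, while the main upper part of $I''$ becomes non-main. By~\eqref{eq:L}, we get $\mA_{r+1}=\mL(\mT h,g)\mA_r$.

Finally, shifting by $m$ identifies $\mathcal A_m$ with the nonempty elements of $\mathcal A_0$. It creates one new head, which joins both main parts. Hence $\mT\mS=\mS\mA_m$.
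\end{proof}

\subsection{The decomposition of $m$-Cambrian intervals}

We now show that $\mK_m$ satisfies the same equation, starting with $m=1$.

\begin{lemma}[\textbf{Commutation lemma}]\label{lem:comm}
The matrix $\mK=\mK_1(h,g)$ satisfies
\begin{align}
\mK\mS&=\mS\,\mL(\mK h,g)\,\mK,\label{eq:K1}\\
\mL(\mK h,g)\,\mK&=\mK\,\mL(h,\mK^\top g).\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
Let $[P,Q]$ be a $1$-interval on $[n]$ with $n\geq1$, and let $x$ be the last root of $Q$. Then $[P,Q]$ is the product of an arbitrary interval $I''$ on $[1,x)$ and an interval on $[x,n]$ whose upper forest is a tree. By Lemma~\ref{lem:first}, the latter is given by an arbitrary interval $I'$ on $(x,n]$ and an integer $0\leq l\leq j(I')$, which contributes $g_l\,q^{j(I')-l}$. The main block of $Q$ is that of $I'$ together with $x$, and all upper parts of $I''$ are non-main. The forest of $P$ has $j(I'')+1+j(I')-l$ roots. This proves~\eqref{eq:K1}.

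Multiplying~\eqref{eq:K1} by $\mS^\top$ gives $\mS^\top\mK\mS=\mL(\mK h,g)\mK$. The involution $[P,Q]\mapsto[\overline Q,\overline P]$ gives $\mK_1(g,h)=\mK^\top$. Exchanging $h$ and $g$ and then transposing, we obtain $\mS^\top\mK\mS=\mK\,\mL(h,\mK^\top g)$, and~\eqref{eq:comm} follows.
\end{proof}

The step from $m-1$ to $m$ rests on the next lemma, whose proof is deferred to Section~\ref{ssec:gluing}.

\begin{lemma}[\textbf{Gluing lemma}]\label{lem:gluing}
For $m\geq2$, there are vectors $\varphi$ and $\gamma$ of weighted sets, with $\varphi_0=\gamma_0=1$, such that
\[
\varphi=\mK_{m-1}(h,\gamma)\,h,\qquad
\gamma=\mK_1(\varphi,g)^\top g,\qquad
\mK_m(h,g)=\mK_1(\varphi,g)\,\mK_{m-1}(h,\gamma).
\]
\end{lemma}

\begin{proposition}\label{prop:cambrian}
The matrix $\mK=\mK_m(h,g)$ satisfies $\mK\mS=\mS\,\mL(\mK h,g)^m\,\mK$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=1$ being~\eqref{eq:K1}. For $m\geq2$, put $\mK'=\mK_1(\varphi,g)$, $\mK''=\mK_{m-1}(h,\gamma)$ and $f=\mK h$. By Lemma~\ref{lem:gluing}, we have $\mK=\mK'\mK''$ and $f=\mK'\varphi$. The induction hypothesis, \eqref{eq:K1} and~\eqref{eq:comm} now read
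\[
\mK''\mS=\mS\,\mL(\varphi,\gamma)^{m-1}\mK'',\qquad
\mK'\mS=\mS\,\mL(f,g)\,\mK',\qquad
\mK'\,\mL(\varphi,\gamma)=\mL(f,g)\,\mK'.
\]
Applying them in this order, we find
\[
\mK\mS=\mK'\mS\,\mL(\varphi,\gamma)^{m-1}\mK''
=\mS\,\mL(f,g)\,\mK'\,\mL(\varphi,\gamma)^{m-1}\mK''
=\mS\,\mL(f,g)^m\,\mK.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:tamari} and~\ref{prop:cambrian} encode a nonempty interval $I$ of either kind by $m+1$ intervals of the same kind and a list of integers. The admissible lists, and the triple $(j,k,\wt)$ of $I$, are determined from the triples of the pieces by the same rule on both sides. With $\deg h_i=i$, the size of an interval is $k$ plus the $h$-degree of its weight. Hence the sizes of the pieces add up to the size of $I$ minus one.

We send the empty interval to the empty interval. Given a nonempty $m$-interval, we decompose it by Proposition~\ref{prop:cambrian}, map its pieces recursively, and assemble their images by Proposition~\ref{prop:tamari} with the same integers. By induction on the size, this is a bijection preserving $(j,k,\wt)$, and thus all the required statistics.
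\end{proof}

\subsection{The gluing lemma}\label{ssec:gluing}

We shall split an $m$-interval $[P,Q]$ along the pair $P_{m-1}\leqr Q_m$. The first two lemmas show that the distance and the order relations are compatible with this splitting. The third describes how the pieces are arranged.

\begin{lemma}\label{lem:distance}
Let $[P,Q]$ be an $m$-interval on $X$. Let $P_0$ be the finest and $Q_{m+1}$ the coarsest partition of $X$. Then $d([P,Q])=\sum_{i=1}^md(\mathcal I_i)$, where
\[
\mathcal I_i=\{U\in\NC(X): P_i\leq U\leq Q_i,\ P_{i-1}\leqr U\leqr Q_{i+1}\}
\]
carries the Tamari order.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CFH}, taking components is an order-preserving injection from $[P,Q]$ to $\prod_i\mathcal I_i$, which gives the upper bound. Conversely, $\mathcal I_i$ has minimum $P_i$ and maximum $Q_i$, and $U\mapsto(P_1,\dots,P_{i-1},U,Q_{i+1},\dots,Q_m)$ is an order-preserving injection from $\mathcal I_i$ to the $m$-Cambrian lattice. The images of longest chains of $\mathcal I_m,\dots,\mathcal I_1$ concatenate to a chain from $P$ to $Q$.
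\end{proof}

\begin{lemma}\label{lem:restriction}
Let $A,Z\in\NC(X)$.
\begin{enumerate}
\item[(a)] Restriction to the blocks $C$ of $Z$ is a bijection from $\{U:U\leqr Z\}$ to $\prod_C\NC(C)$, and an isomorphism for both $\leq$ and $\leqr$. The blocks of $U$ are those of the $U|_C$.
\item[(b)] Restriction to the families $R$ of $A$ is a bijection from $\{U:A\leqr U\}$ to $\prod_R\NC(R)$, and an isomorphism for both $\leq$ and $\leqr$. The families of $U$ are those of the $U|_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate, as $v_U$ restricts to $v_{U|_C}$ on $C$.

We prove (b) by induction on $|X|$. Let $R_0=\{e_1<\dots<e_p\}$ be the set of roots of $A$, and let $Y_i$ be the set of descendants of $e_i$. The families of $A$ are $R_0$ and the families of the $A|_{Y_i}$. Given $U$ with $A\leqr U$, put $U_0=U|_{R_0}$ and $U_i=U|_{Y_i}$. If $Y_i\neq\varnothing$, then $e_i$ and $\max Y_i$ lie in the same block of $U$, so any other block meeting $Y_i$ is contained in $Y_i$. Thus $U$ is recovered by merging the main block of each $U_i$ with the block of $e_i$ in $U_0$. Conversely, this merging produces a noncrossing partition coarser than $A$ from any $U_0\in\NC(R_0)$ and any noncrossing $U_i$ coarser than $A|_{Y_i}$. We obtain a bijection $U\mapsto(U_0,\dots,U_p)$, which respects $\leqr$ in both directions.

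It also respects $\leq$ in both directions. Indeed, $v_A$ is strictly increasing on $R_0$, and for $y\in Y_i$ we have
\[
v_U(e_i)=v_A(v_{U_0}(e_i)),\qquad
v_U(y)=\begin{cases}v_{U_i}(y)&\text{if }v_{U_i}(y)<\max Y_i,\\ v_U(e_i)&\text{otherwise,}\end{cases}
\]
where $v_U(e_i)\geq\max Y_i$, so that $v_{U_i}(y)=\min(v_U(y),\max Y_i)$.

Finally, the pairs~\eqref{eq:siblings} of $U$ are those of $U_0,\dots,U_p$. A non-main block of $U_i$ with $i\geq1$ is a block of $U$ and gives the same pair in both. A non-main block of $U_0$ with minimum $e_a$ and maximum $e_b$ gives $\{e_a,e_{b+1}\}$, both in $U_0$ and in $U$. We conclude by applying the induction hypothesis to each $A|_{Y_i}$.
\end{proof}

In a \emph{ternary tree}, each vertex may have a left, a middle and a right child. A \emph{middle branch} is a maximal path of middle edges, possibly a single vertex. Deleting all left edges cuts the tree into \emph{right components}, which we view as binary trees by reading middle edges as left edges. Deleting all right edges cuts it into \emph{left components}, which we view as binary trees by reading middle edges as right edges.

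\begin{lemma}\label{lem:ternary}
There is a bijection from pairs $A\leqr Z$ in $\NC([n])$ to ternary trees with $n$ vertices, with the following properties. The right components correspond to the blocks $C$ of $Z$, and have shapes $\beta(A|_C)$. The left components correspond to the families $R$ of $A$, and have shapes $\beta(Z|_R)$. The two components containing the root correspond to the main block $C_0$ of $Z$ and the main family $R_0$ of $A$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write $C_0\cap R_0=\{e_1<\dots<e_p\}$. The last root of $A$ lies in the main block of $A$, hence in $C_0$, so it equals $e_p$. Let $Y_i$ be the set of descendants of $e_i$ in $A$. Then $[n]$ is a concatenation
\[
X_1\,e_1\,Y_1\;X_2\,e_2\,Y_2\;\cdots\;X_p\,e_p\,Y_p ,
\]
where each $X_i$ is a union of trees of $A$.

Suppose that a tree $[r,v_A(r)]$ of $A$ meets $C_0$. As $r$ and $v_A(r)$ are in the same block of $Z$, and $n\in C_0$, the noncrossing condition forces $r\in C_0$. Hence $X_i$ is disjoint from $C_0$. It is immediately followed by $e_i\in C_0$, and for $i>1$ immediately preceded by $v_A(e_{i-1})\in C_0$, so it is a union of blocks of $Z$. Moreover, for both $A$ and $Z$, the main block of the restriction to $Y_i$ is attached to $e_i$, and the other blocks meeting $Y_i$ are contained in $Y_i$.

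It follows that $(A,Z)$ is determined by its restrictions to the $2p$ sets $X_i$ and $Y_i$. These can be arbitrary, possibly empty, pairs: we attach $e_i$ to the main block on $Y_i$ in both partitions, and then merge the blocks of $e_1,\dots,e_p$ in $Z$.

We build the ternary tree from a middle branch $z_1,\dots,z_p$, where $z_1$ is the root. The left subtree of $z_i$ is the tree of the pair on $X_i$, and its right subtree is the tree of the pair on $Y_{p+1-i}$. By induction, this is a bijection.

The tree $\beta(A|_{C_0})$ consists of the left branch $e_k$, for $k=p,\dots,1$, with right subtree $\beta(A|_{C_0\cap Y_k})$ at $e_k$. Here $C_0\cap Y_k$ is the main block of $Z|_{Y_k}$ if $Y_k\neq\varnothing$. By induction, $\beta(A|_{C_0})$ is therefore the right component of the root. The other blocks of $Z$ are the blocks of the $Z|_{X_i}$ and the non-main blocks of the $Z|_{Y_i}$, and they match the other right components.

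Likewise, $\beta(Z|_{R_0})$ consists of the right branch $e_1,\dots,e_p$ with left subtree $\beta(Z|_{R_0\cap X_i})$ at $e_i$, so it is the left component of the root. The other families of $A$ are the non-main families of the $A|_{X_i}$ and the families of the $A|_{Y_i}$, and they match the other left components.
\end{proof}

\begin{proof}[Proof of the gluing lemma (Lemma~\ref{lem:gluing})]
Fix $A\leqr Z$, and consider the $m$-intervals $[P,Q]$ with $P_{m-1}=A$ and $Q_m=Z$. By Theorem~\ref{thm:CFH}, the conditions on the other components fall into two independent groups. First, the components of index less than $m$ form an $(m-1)$-interval and all refine $Z$. Second, $A\leqr P_m\leq Z$. By Lemma~\ref{lem:restriction}, such an $m$-interval amounts to the following data:
\begin{itemize}
\item for each block $C$ of $Z$, an $(m-1)$-interval $I_C$ on $C$ whose bottom has last component $A|_C$;
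\item for each family $R$ of $A$, a $1$-interval $I'_R$ on $R$ whose top is $Z|_R$.
\end{itemize}
The upper parts of $[P,Q]$ are those of the $I_C$, and its lower parts are those of the $I'_R$. The main ones are the main upper part of $I_{C_0}$ and the main lower part of $I'_{R_0}$. In Lemma~\ref{lem:distance}, the poset $\mathcal I_i$ for $i<m$ is the product of the corresponding posets of the $I_C$, and $\mathcal I_m$ is the product of the $I'_R$. Hence
\[
d([P,Q])=\sum_Cd(I_C)+\sum_Rd(I'_R).
\]

By Lemma~\ref{lem:ternary}, $m$-intervals are thus in bijection with \emph{decorated} ternary trees. Each right component carries an $(m-1)$-interval, and its shape is that of the last component of the bottom. Each left component carries a $1$-interval, and its shape is that of the top. The middle branches of a right component are the lower parts of its decoration, and those of a left component are the upper parts of its decoration. In both cases the main part is the branch containing the top vertex of the component.

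The \emph{right half} at a middle branch consists of the branch and the right subtrees of its vertices. The \emph{left half} is defined in the same way. For $p\geq1$, let $\varphi_p$ be the set of ternary trees whose root middle branch has $p$ vertices, none with a left child, decorated on all components except the left component of the root. Define $\gamma_p$ symmetrically. We weight these objects by $q^d$ for each decoration, by $h_{|B|}$ for each upper part $B$ of the decoration of a right component, and by $g_{|R|}$ for each lower part $R$ of the decoration of a left component, main parts included.

An element of $\varphi_p$ is given by the decoration $I$ of the right component of the root, which is any $(m-1)$-interval with $j(I)=p$, together with the left half at each non-main lower part of $I$. The top vertex of such a part is a right child, so the left component containing the part lies in its left half. For a part of size $l$, this left half is therefore an arbitrary element of $\gamma_l$. This gives $\varphi_p=\sum_k\mK_{m-1}(h,\gamma)_{p,k}\,h_k$. Symmetrically, $\gamma_p=\sum_jg_j\,\mK_1(\varphi,g)_{j,p}$.

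Finally, a decorated tree whose root middle branch has $p$ vertices is given by its two halves at this branch, which are arbitrary elements of $\gamma_p$ and $\varphi_p$. In $\mK_m(h,g)$, the sizes $j$ and $k$ of the two main parts are recorded as indices in place of the weights $g_j$ and $h_k$. Hence
\[
\mK_m(h,g)_{j,k}=\sum_{p\geq0}\mK_1(\varphi,g)_{j,p}\,\mK_{m-1}(h,\gamma)_{p,k},
\]
where $p=0$ accounts for the empty interval.
\end{proof}

\section{A formula for the generating function}\label{sec:formula}

Let $e_\lambda$ and $p_r$ denote the elementary and power sum symmetric functions, and $\widetilde H_\mu$ the modified Macdonald polynomials. For a partition $\mu$, let $(r,s)$ run over its cells, with $1\leq s\leq\mu_r$, and let $a$ and $l$ be the arm and leg of a cell. As usual, we set
\[
B_\mu=\sum q^{s-1}t^{r-1},\qquad T_\mu=\prod q^{s-1}t^{r-1},\qquad
w_\mu=\prod(q^a-t^{l+1})(t^l-q^{a+1}).
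\]
For two alphabets $\x$ and $\y$, put
\[
\mathcal Z_\mu=(-1)^{|\mu|}\,\frac{T_\mu^m\,\widetilde H_\mu[\x]\,\widetilde H_\mu[\y]}{w_\mu},
\qquad \mathcal Z=\sum_\mu\mathcal Z_\mu,\qquad
\delta_\mu=1-(1-q)(1-t)B_\mu .
\]

\begin{theorem}\label{thm:formula}
The series $\mathcal Z^{-1}\sum_\mu\delta_\mu\mathcal Z_\mu$ has coefficients in $\mathbb Q[q,t]$, and
\[
\sum_{n\geq0}\sum_{I}q^{d(I)}\,e_{\lambda^+(I)}[\x]\,e_{\lambda^-(I)}[\y]
=\left.\frac{\sum_\mu\delta_\mu\mathcal Z_\mu}{\sum_\mu\mathcal Z_\mu}\right|_{t=1},
\]
where $I$ runs over the intervals of $\Camb^{(m)}_n$, or over those of $\Tam^{(m)}_n$. In particular,
\[
\sum_{n\geq0}z^n\sum_Iq^{d(I)}
=\left.\frac{\sum_\mu(-z)^{|\mu|}\,\delta_\mu\,T_\mu^{m+2}/w_\mu}{\sum_\mu(-z)^{|\mu|}\,T_\mu^{m+2}/w_\mu}\right|_{t=1}.
\]
\end{theorem}

For instance, the coefficient of $z^2$ in the last quotient is $\sum_{a+b\leq m}q^at^b$. At $t=1$, it counts by distance the intervals of a chain with $m+1$ elements.

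We first recall the facts that we need. Let $E(z)=\sum_ke_kz^k$, and let $\tau_z$ be the algebra map $p_r\mapsto p_r+(-z)^r(1-q^r)(1-t^r)$. Define operators by $D_a=[z^a]\,E(z)\,\tau_{1/z}$ for $a\in\mathbb Z$, and $\nabla\widetilde H_\mu=T_\mu\widetilde H_\mu$. The following identities are classical, see~\cite{BGHT,GHT}:
\[
D_0\widetilde H_\mu=\delta_\mu\widetilde H_\mu,\qquad \langle\widetilde H_\mu,e_{|\mu|}\rangle=T_\mu,
\]
\[
\Omega:=\exp\Bigl(-\sum_{r\geq1}\frac{p_r[\x]\,p_r[\y]}{r(1-q^r)(1-t^r)}\Bigr)
=\sum_\mu(-1)^{|\mu|}\frac{\widetilde H_\mu[\x]\,\widetilde H_\mu[\y]}{w_\mu}.
\]
We also use a formula of Negu\c t~\cite{Neg14,Neg15}.

\begin{proposition}[Negu\c t]\label{prop:negut}
Let $k\geq1$ and $\ell=km$, and let $\mathbf b=(b_1,\dots,b_\ell)$ be the concatenation of $k$ copies of the sequence $(1,0,\dots,0)$ of length $m$. With $j_0=j_\ell=0$, we have the operator identity
\[
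\nabla^m\,e_k\,\nabla^{-m}=\sum_{j_1,\dots,j_{\ell-1}\geq0}(qt)^{j_1+\dots+j_{\ell-1}}\,
D_{b_1+j_1-j_0}\,D_{b_2+j_2-j_1}\cdots D_{b_\ell+j_\ell-j_{\ell-1}} .
\]
\end{proposition}

Our normalization is that of~\cite[Section~3]{BHMPS}, where this identity reads $e_k[-MX^{m,1}]=D_{\mathbf b}$. The right-hand side above is the constant term formula for $D_{\mathbf b}$ with its denominator $\prod_i(1-qt\,z_i/z_{i+1})$ expanded. These operators are known to become multiplications when one parameter equals $1$, see for instance~\cite[Lemma~4.5]{DIIP}. We apply the same idea after conjugating them by $\mathcal Z$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Superscripts indicate the alphabet on which an operator acts. Put $h_k=e_k[\x]$ and $g_k=e_k[\y]$, and define
\[
F(z)=\sum_kF_kz^k=\frac{\tau_z^{\y}\mathcal Z}{\mathcal Z},\qquad
\sum_kG_kz^k=\frac{\tau_z^{\x}\mathcal Z}{\mathcal Z}.
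\]
Then $F_0=1$, the terms of $F_k$ have bidegrees $(n,n-k)$ in $(\x,\y)$, and $G_k$ is obtained from $F_k$ by exchanging the alphabets. As $\tau_z$ is multiplicative,
\[
\widehat D_a:=\mathcal Z^{-1}D_a^{\y}\mathcal Z=[z^a]\;E^{\y}(z)\,F(1/z)\,\tau^{\y}_{1/z}.
\]
We have $\mathcal Z=(\nabla^{\y})^m\Omega$, and the exponential form of $\Omega$ gives $\tau_z^{\x}\Omega=E^{\y}(z)\Omega$. Hence $\mathcal ZG_k=(\nabla^me_k\nabla^{-m})^{\y}\mathcal Z$. For $k\geq1$, Proposition~\ref{prop:negut} yields
\begin{equation}\label{eq:G}
G_k=\sum_{j_1,\dots,j_{\ell-1}\geq0}(qt)^{j_1+\dots+j_{\ell-1}}\,
\widehat D_{b_1+j_1-j_0}\cdots\widehat D_{b_\ell+j_\ell-j_{\ell-1}}\,1 .
\end{equation}
The operator $\widehat D_a$ never lowers the $\x$-degree, and it adds $a$ to $\deg_{\y}-\deg_{\x}$. So a summand of~\eqref{eq:G} has $\x$-degree at least $\max_ij_i-k$, and the sum is finite in each bidegree.

The part of~\eqref{eq:G} of bidegree $(n-k,n)$ only involves terms of $F$ of $\x$-degree at most $n-k<n$. After exchanging the alphabets, \eqref{eq:G} thus computes the terms of $F$ of $\x$-degree $n$ from those of smaller $\x$-degree. By induction, $F$ has coefficients in $\mathbb Q[q,t]$. So does
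\begin{equation}\label{eq:ratio}
\mathcal Z^{-1}\sum_\mu\delta_\mu\mathcal Z_\mu=\widehat D_0\,1=\sum_kg_kF_k .
\end{equation}

Now set $t=1$. Then $\tau_z$ is the identity, and $\widehat D_a$ is the multiplication by $\alpha_{-a}$, where $\alpha_i=\sum_sg_sF_{s+i}$. The entry $(i,j)$ of $g(\mS^\top)\mS^bF(\mS)$ is $\alpha_{i-j-b}$. Let $\varepsilon=(1,0,0,\dots)^\top$, so that $g^\top=\varepsilon^\top g(\mS^\top)$ and $\mJ\,g(\mS^\top)\varepsilon=\varepsilon$. Then~\eqref{eq:G} becomes
\begin{equation}\label{eq:classical}
G_k=\varepsilon^\top g(\mS^\top)\prod_{i=1}^{\ell}\bigl(\mS^{b_i}F(\mS)\,\mJ\,g(\mS^\top)\bigr)\,\varepsilon
=g^\top\bigl(\mS\,\mL(F,g)^m\bigr)^k\varepsilon .
\end{equation}

On the other hand, let $\mK=\mK_m(h,g)$, now viewed as a matrix of series, and let $f=\mK h$. Then $f_0=1$ and the terms of $f_k$ have bidegrees $(n,n-k)$. By Lemma~\ref{lem:restriction}(b), coarsening a partition refines its families, so $U\mapsto\overline U$ reverses $\leqr$ as well as $\leq$. By Theorem~\ref{thm:CFH}, the map $P\mapsto(\overline{P_m},\dots,\overline{P_1})$ is then an anti-automorphism of $\Camb^{(m)}_n$. It gives $\mK_m(g,h)=\mK^\top$, so exchanging the alphabets turns $f$ into $\mK^\top g$.

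By Proposition~\ref{prop:cambrian}, column $k$ of $\mK$ is $(\mS\,\mL(f,g)^m)^k\varepsilon$. Hence the pair $(f,\mK^\top g)$ satisfies~\eqref{eq:classical} in place of $(F,G)$. This recursion has a unique solution by the degree argument above, so $F=f$ at $t=1$. Thus~\eqref{eq:ratio} specializes to $g^\top\mK h$, which is the first formula for $\Camb^{(m)}_n$. Theorem~\ref{thm:main} transfers it to $\Tam^{(m)}_n$.

For the second formula, apply the algebra map $e_k[\x]\mapsto z^k$, $e_k[\y]\mapsto1$. Since $\langle e_\lambda,e_{|\lambda|}\rangle=1$ for all $\lambda$, it sends $\widetilde H_\mu[\x]\,\widetilde H_\mu[\y]$ to $z^{|\mu|}T_\mu^2$.
\end{proof}

Through Theorem~\ref{thm:main}, the identity $\mK_m(g,h)=\mK_m(h,g)^\top$ becomes the symmetry between rises and contacts of $m$-Tamari intervals, conjectured by Pr\'eville-Ratelle and proved by Pons~\cite{Pons}. On the Cambrian side, this symmetry is simply the self-duality of the lattice.

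We end with two questions that we leave open. The first is to describe the bijection of Theorem~\ref{thm:main} without recursion. The second is whether the variable $t$ in Theorem~\ref{thm:formula}, before specialization, has a combinatorial meaning for $m$-Cambrian intervals.

\end{document}
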